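# Nearby special Lagrangians of arbitrary degree, rank and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a closed special Lagrangian in a Calabi–Yau manifold. With no assumption on $\pi_1Q$, we find a neighbourhood of $Q$ in which a closed special Lagrangian is unbranched over $Q$ if and only if it carries a brane whose Floer monodromy is elementary. If $\pi_1Q$ has no non-abelian free subgroup, it follows that every unobstructed special Lagrangian in this neighbourhood is unbranched. This removes the degree bound, the rank bound and the characteristic-zero hypothesis from a theorem of Abouzaid and Imagi. The criterion also applies to many groups that contain free subgroups. If $\pi_1Q$ is an irreducible higher-rank lattice, we show that $Q$ is the only closed unobstructed special Lagrangian in any Weinstein neighbourhood.

## 1. Introduction

### 1.1 Setting

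Let $(Y,J,\omega,\Omega)$ be a Calabi–Yau manifold of complex dimension $n$. This means a Kähler manifold with a nowhere-vanishing holomorphic $n$-form; it need not be Ricci-flat. Let $Q\subset Y$ be a closed connected embedded special Lagrangian of phase $0$, with induced metric $g$. Let $X$ be a Weinstein neighbourhood of $Q$, identified with a compact disc bundle in $T^*Q$. Write $\mathrm{pr}:T^*Q\to Q$ for the projection and $D_\delta=\{|p|\le\delta\}$.

As in [AI], a Lagrangian is an immersion $\iota:\hat L\to X$ whose self-intersections are transverse double points, and $L=\iota(\hat L)$. By a *special Lagrangian* $L\subset X$ we always mean one of constant phase with $\hat L$ closed and connected. Its *degree* is that of $\mathrm{pr}\circ\iota$. Since
$$\int_{\hat L}\iota^*\Omega=\deg L\cdot\int_Q\Omega,$$
the form $\iota^*\Omega$ is real. We orient $\hat L$ by it, so that $\deg L\ge1$.

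We call $L$ *unbranched* if $\mathrm{pr}\circ\iota$ is a smooth covering map. We call it *unobstructed* if it carries a *brane* $\mathbf L=(L,E,b)$ over some Novikov field $\Lambda$. Here $E$ is a non-zero filtered local system of finite rank and $b$ is a bounding cochain (see §2).

### 1.2 Previous results

McLean [Mc] described the special Lagrangians that are $C^1$-close to $Q$. Tsai and Wang [TW] proved that there are no other $C^0$-close ones when $Y$ is Ricci-flat and $Q$ has positive Ricci curvature. In general there can be branched ones; see [He] and [AI, §5]. To our knowledge, the strongest known restrictions in terms of $\pi_1Q$ are the following.

**Theorem (Abouzaid–Imagi [AI, Theorem 1.4]).** *Let $L\subset X$ denote an unobstructed special Lagrangian.*

1. *If $\pi_1Q$ is finite, then $L=Q$.*
2. *If $\pi_1Q$ is virtually abelian, then every $L$ in some neighbourhood of $Q$ is unbranched. If $\pi_1Q$ is abelian, every such $L$ is a graph over $Q$.*
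3. *If $\pi_1Q$ is virtually solvable, then for each $R$ there is a neighbourhood $U_R$ of $Q$ in which every $L$ with $\deg L\le R$ and $\operatorname{rk}E\le R$ is unbranched.*
4. *If $\pi_1Q$ has no non-abelian free subgroup, then the conclusion of (3) holds for branes over Novikov fields of characteristic zero.*

In [AI, §3.6] the bound $R$ is removed under the extra assumption of property $(\tau)$. Characteristic $p$ is allowed there in (4) only for torsion groups without $p$-torsion.

### 1.3 New results

The *monodromy* of a brane $\mathbf L$ is the representation of $\pi_1Q$ on the finite-dimensional $\Lambda$-vector space $HF^*(T_q^*Q,\mathbf L)$. Let $T\in\Lambda$ be the Novikov variable. We call a finite-dimensional representation of a group $\Gamma$ over $\Lambda$

- *bounded* if its matrix entries are bounded in absolute value;
- *projectively bounded* if it has the form $T^{-a}\otimes E$, with $E$ bounded and $a\in\operatorname{Hom}(\Gamma,\mathbb R)$;
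- *elementary* if its restriction to some finite-index subgroup has a non-zero projectively bounded subrepresentation.

Every one-dimensional representation is projectively bounded.

Our first theorem has no hypothesis on $\pi_1Q$.

**Theorem A.** *There are constants $\delta_0,C>0$ such that, for every special Lagrangian $L\subset U:=D_{\delta_0}$, the following are equivalent.*

- *(a) $L$ is unbranched.*
- *(b) $L$ carries a brane with elementary monodromy, of any rank and over any Novikov field.*
- *(c) Near each point of $\hat L$, the map $\iota$ parametrises the graph of a closed $1$-form $\eta$ with $|\eta|+|\nabla\eta|\le C\max_L|p|$.*

*Moreover, suppose some finite cover $P_0\to Q$ has maximal first Betti number among all finite covers. Then the degree of every $L$ satisfying these conditions divides the degree of $P_0\to Q$.*

All covers of $Q$ in this paper are connected.

Call a finitely generated group *rigid* if, in every finite-dimensional representation over any field, all eigenvalues of all elements are algebraic over the prime field. Finite groups are rigid. So are $\mathrm{SL}_m(\mathbb Z)$ for $m\ge3$ and, more generally, irreducible higher-rank lattices (see §7).

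**Theorem B.** *Suppose that either*

- *(i) $\pi_1Q$ has no non-abelian free subgroup, or*
- *(ii) $\pi_1Q$ has a solvable normal subgroup with rigid quotient.*

*Then every unobstructed special Lagrangian in $U$ is unbranched, with no restriction on degree, rank or characteristic. If $\pi_1Q$ is nilpotent, every such special Lagrangian is a graph over $Q$.*

**Theorem C.** *If $\pi_1Q$ is rigid, then $Q$ is the only unobstructed special Lagrangian in the whole of $X$.*

These results strengthen all four parts of the Abouzaid–Imagi theorem. Theorem B(i) removes $R$ from (3) and (4), and removes the characteristic hypothesis from (4). The last sentence of Theorem B extends the graph statement in (2) from abelian to nilpotent groups. Theorem C extends (1) from finite to rigid groups.

They also cover groups that contain free subgroups. Theorem B(ii) applies to $\mathbb Z^3\rtimes\mathrm{SL}_3(\mathbb Z)$. Theorem C applies to closed oriented irreducible locally symmetric spaces of non-compact type and rank at least two. Such spaces do occur as $Q$, as does every closed oriented real-analytic Riemannian manifold [AI, §5].

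The examples in [AI] show that Theorem B needs both unobstructedness and some hypothesis on $\pi_1Q$.

### 1.4 Method and credit

The outline is that of [AI]: realise a subrepresentation of the monodromy by a special Lagrangian graph over a finite cover $P$, and show that this graph lies in the preimage of $L$. In [AI] the graph comes from McLean's theorem, with constants that depend on the Green operator of $P$. The restrictions on degree, rank and characteristic serve to bound the degree of $P$.

We construct the graph differently. The subrepresentation determines a class $a\in H^1(P;\mathbb R)$. Floer theory forces the graph of *every* closed form in $a$ to meet the preimage of $L$ at a point where the graph has non-negative phase. We apply this fact to the solutions of a penalised equation along a continuity path. It gives an a priori estimate independent of $P$, and at the end of the path it forces the solution to be special Lagrangian. This is Theorem 5.1, the main new step.

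The penalised equation is an ergodic problem of the type studied by Lasry and Lions [LL], and its gradient estimate uses Bernstein's method. We first tilt the cotangent fibres. Tilting a single fibre appears in [AI, §3.2], and the device is related to the rotation used by Yuan [Yu]. Lemma 4.3 is a variant of the Thomas–Yau uniqueness argument [TY, Im].

## 2. Floer-theoretic input

We use the Fukaya category of $T^*Q$ constructed in [AI, §2], following [FOOO, AJ]. Its background class is $\mathrm{pr}^*w_2(Q)$.

A Novikov field $\Lambda$ is a complete non-Archimedean extension of the usual Novikov field over a ground field. Its absolute value is trivial on the ground field, and $|T^r|=e^{-r}$. As in [AI, §§1, 2.1], we may and do extend scalars so that $\Lambda$ is algebraically closed.

A filtered local system is a local system of non-Archimedean normed $\Lambda$-vector spaces with isometric parallel transport. Every bounded representation defines one, using the invariant norm $w\mapsto\sup_\gamma\|\gamma w\|_\infty$.

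The category is defined on a compact disc bundle. By the maximum principle, enlarging the disc bundle changes neither the Floer theory of closed branes nor the action of wrapped Floer cohomology. We take it as large as needed.

On $X$, the grading defined by $\Omega$ agrees with the standard grading of $T^*Q$, since $Q$ has Maslov class zero for both. A grading of a Lagrangian in $X$ is thus a real function $\theta$ such that $e^{-i\theta}\Omega$ restricts to a real form. We grade special Lagrangians by $\theta=0$. We grade the graph $\operatorname{gr}\alpha$ of a closed form by deforming it to the zero section. We grade a fibre $F=T^*_qQ$ so that $HF^*(F,Q)$ lies in degree $0$.

We quote four facts. They hold for every closed connected base, and in particular for finite covers of $Q$.

**(F1) Floer complexes** [AI, §§2.3, 2.7]. Suppose $L_1,L_2$ meet transversely and away from their double points, and one of them is closed. Then $HF^*(\mathbf L_1,\mathbf L_2)$ is the cohomology of a complex $\bigoplus_{z\in L_1\cap L_2}\operatorname{Hom}(E_1|_z,E_2|_z)$. The summand at $z\in X$ has degree $\mu(z)$, where
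$$\pi\mu(z)=\phi_1+\dots+\phi_n+\theta_{L_2}(z)-\theta_{L_1}(z).\tag{1}$$
Here $\phi_j\in(0,\pi)$, and in suitable unitary coordinates $T_zL_2=\mathbb R^n$ and $T_zL_1=\bigoplus_j e^{i\phi_j}\mathbb R$. Floer cohomology is invariant under compactly supported Hamiltonian isotopies.

**(F2) Generation** [AI, §§2.10–2.12]. The $A_\infty$ algebra $\mathcal A=CW^*(F,F)$ has $H^i\mathcal A=0$ for $i>0$ and $H^0\mathcal A=\Lambda[\pi_1Q]$. The functor $\mathbf L\mapsto CF^*(F,\mathbf L)$ from closed branes to $\mathcal A$-modules is cohomologically fully faithful. The action of $H^0\mathcal A$ is the monodromy.

**(F3) Graphs** [AI, §2.10]. For a closed $1$-form $\alpha$ and a filtered local system $E$, the pair $(\operatorname{gr}\alpha,E)$ is a brane with zero bounding cochain. Its monodromy is $T^{-[\alpha]}\otimes E$, in degree $0$. The sign in the exponent depends on conventions and plays no role.

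**(F4) Covers** [AI, §2.12]. Let $f:P\to Q$ be a finite cover, and write $f$ also for $T^*P\to T^*Q$. A brane $\mathbf L$ pulls back to a brane $f^*\mathbf L$ on $f^{-1}L$. Its monodromy is the restriction to $\pi_1P$ of the monodromy of $\mathbf L$.

**Lemma 2.1.** *Let $\mathbf L=(L,E,b)$ be a brane on a special Lagrangian $L\subset X$, and put $V^*=HF^*(F,\mathbf L)$. Then*
$$\textstyle\sum_i(-1)^i\dim V^i=\deg L\cdot\operatorname{rk}E>0.$$
*Let $k\le l$ be the lowest and highest degrees in which $V^*$ is non-zero. Let $f:P\to Q$ be a finite cover, and let $\mathbf G$ be a closed brane in $T^*P$ whose monodromy $W$ lies in degree $0$. Then*
$$HF^k(\mathbf G,f^*\mathbf L)\cong\operatorname{Hom}_{\pi_1P}(W,V^k),\qquad HF^{-l}(f^*\mathbf L,\mathbf G)\cong\operatorname{Hom}_{\pi_1P}(V^l,W).$$

*Proof.* For a generic fibre, $(-1)^{\mu(z)}$ is the local degree of $\mathrm{pr}\circ\iota$ at $z$. This gives the first formula.

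By (F2) for $P$, the algebra $\mathcal A$ is quasi-isomorphic to a dg algebra concentrated in non-positive degrees. Its derived category has the standard t-structure, whose heart is the category of $H^0\mathcal A$-modules [KY, §2]. A map from an object of the heart to an object of $D^{\ge0}$ is the same as a map to its $H^0$. Dually, a map from an object of $D^{\le0}$ to an object of the heart is the same as a map from its $H^0$. Apply this to the shifts by $k$ and by $l$ of the module of $f^*\mathbf L$, and use (F2) and (F4). ∎

## 3. Tilting the fibres

Normalise the chart so that $\omega=\sum dx_j\wedge dp_j$, composing with $p\mapsto-p$ if necessary. Identify vectors and covectors using $g$. At a point of $Q$, the vertical vector corresponding to $p$ has the form $Jp+Bp$, where $B$ is an endomorphism of $TQ$. It is symmetric because the fibres are Lagrangian.

Put
$$\tau=\frac{\pi}{n+2},\qquad\kappa=\cot\tau>0.$$
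Let $\Psi_\pm$ be the time-one map of a Hamiltonian $H_\pm$ that is supported in the interior of $X$ and equals $\frac12\langle(\pm\kappa-B)p,p\rangle$ near $Q$. Our convention is $\dot x=\partial H_\pm/\partial p$.

The flow preserves $X$ and fixes $Q$ pointwise. Along $Q$, the differential of $\Psi_\pm$ is the shear $(v,p)\mapsto(v+(\pm\kappa-B)p,\,p)$. Hence
$$d\Psi_\pm\text{ sends the vertical vector }p\text{ to }(\pm\kappa+J)p.\tag{2}$$

The next lemma is due to Abouzaid and Imagi [AI, §3.2]. We include a short proof.

**Lemma 3.1.** *For small $\delta$, the monodromy of every brane on a special Lagrangian $L\subset D_\delta$ is concentrated in degree $0$.*

*Proof.* Put $F_\pm=\Psi_\pm(F)$. Throughout the isotopy, the fibre meets $Q$ only at $q$, and transversely. So the degree of this intersection remains $0$. By (1) and (2),
$$\theta_{F_+}(q)=n\tau<\pi,\qquad\theta_{F_-}(q)=n(\pi-\tau)>(n-1)\pi.$$
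For small $\delta$, these strict inequalities hold on $F_\pm\cap D_\delta$. They persist after a small perturbation making $F_\pm$ transverse to $L$.

By (1), every point of $F_+\cap L$ has degree $>-1$, and every point of $F_-\cap L$ has degree $<1$. Both complexes compute $HF^*(F,\mathbf L)$. ∎

From now on $\Psi=\Psi_+$. Take $(x,p)\in X$ and a symmetric tensor $M$ at $x$. Consider the oriented tangent plane at $(x,p)$ to the graph of a closed form with $\alpha(x)=p$ and $\nabla\alpha(x)=M$. Let $\Theta(x,p,M)$ be the argument of $\Psi^*\Omega$ on this plane.

The space of triples $(x,p,M)$ deformation retracts onto $Q$. So $\Theta$ has a unique smooth real-valued branch with $\Theta(x,0,0)=0$. Write
$$\Theta[\alpha](x)=\Theta(x,\alpha(x),\nabla\alpha(x))\qquad\text{whenever }\alpha(x)\in X.$$
This is the grading of $\Psi(\operatorname{gr}\alpha)$ at $\Psi(\alpha(x))$. Indeed, both are continuous branches of the same function of the $1$-jet, and both vanish on the zero jet.

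Write $\Omega|_Q=\psi\,\mathrm{vol}_g$ with $\psi>0$, and put
$$\xi=d\log\psi,\qquad\mathcal D\alpha=\psi^{-1}\operatorname{div}(\psi\alpha)=\operatorname{tr}\nabla\alpha+\langle\xi,\alpha\rangle.$$
By (2) and Cartan's formula,
$$\tfrac{d}{dt}\big|_{t=0}(\Psi\circ t\alpha)^*\operatorname{Im}\Omega=\operatorname{div}(\psi\alpha)\,\mathrm{vol}_g.$$
Therefore, near the zero jet,
$$\Theta(x,p,M)=\operatorname{tr}M+\langle\xi,p\rangle+O\big((|p|+|M|)^2\big).\tag{3}$$

Fix $\varepsilon>0$ such that $|p|+|M|\le\varepsilon$ implies that $(x,p)\in X$, that $|\Theta|<\pi/2$, and that $\partial\Theta/\partial M$ is positive definite. Call a closed form *admissible* if $|\alpha|+|\nabla\alpha|<\varepsilon$ everywhere.

The purpose of the tilt is the following inequality, which needs no bound on $M$.

**Lemma 3.2.** *There are $\delta_1,C_1>0$ such that*
$$|p|\le\delta_1\ \text{ and }\ \Theta(x,p,M)\ge0\quad\Longrightarrow\quad\operatorname{tr}M+\langle\xi,p\rangle\ge-C_1|p|.$$

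*Proof.* Let $m_1,\dots,m_n$ be the eigenvalues of $M$. By (2),
$$\Theta(x,0,M)=\sum_jh(m_j),\qquad h(m)=\arg(1+\kappa m+im),\qquad h'(m)=\frac1{(1+\kappa m)^2+m^2}.$$
The function $h$ increases from $\tau-\pi$ to $\tau$. It satisfies $h(0)=0$ and $h(-\sin2\tau)=2\tau-\pi=-n\tau$. Also $h'\le1$ on $[0,\infty)$ and $h'\ge1$ on $[-\sin2\tau,0]$. Hence $h(m)\le m$ whenever $h(m)\ge-n\tau$.

If $\sum_jh(m_j)\ge-\tau$, then each $h(m_j)\ge-\tau-(n-1)\tau=-n\tau$. Thus
$$\Theta(x,0,M)\ge-\tau\quad\Longrightarrow\quad\operatorname{tr}M\ge\Theta(x,0,M).\tag{4}$$

The Levi-Civita connection identifies $T_{(x,p)}T^*Q$ symplectically with $T_xQ\oplus T_x^*Q$. Under this identification, the plane defining $\Theta(x,p,M)$ is the graph of $M$, independently of $p$. The argument of $\Psi^*\Omega$ is a smooth circle-valued function on the compact bundle of oriented Lagrangian planes over $X$. So $|\partial_p\Theta|\le C_0$, with $C_0>0$ independent of $M$.

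Take $\delta_1=\min(\varepsilon,\tau/C_0)$. The hypotheses give $\Theta(x,0,M)\ge-C_0|p|\ge-\tau$. By (4), $\operatorname{tr}M\ge-C_0|p|$. Put $C_1=C_0+\max|\xi|$. ∎

All the data of this section lift to any finite cover of $Q$, with the same constants. We use the same notation for the lifts.

## 4. A touching property

Let $f:P\to Q$ be a finite cover. For $a\in H^1(P;\mathbb R)$, we write $\alpha\in a$ when $\alpha$ is a smooth closed form representing $a$.

**Definition 4.1.** Let $K\subset f^{-1}X$ be compact. The class $a$ *touches $K$ positively* if for every $\alpha\in a$ there is $x\in P$ with
$$\alpha(x)\in K\quad\text{and}\quad\Theta[\alpha](x)\ge0.$$
It *touches $K$ negatively* if the same holds with $\Theta[\alpha](x)\le0$.

**Proposition 4.2.** *Let $\mathbf L,V^*,k,l$ be as in Lemma 2.1, and put $K=\Psi^{-1}(f^{-1}L)$. Let $W=T^{-a}\otimes E'$ be a non-zero representation of $\pi_1P$, with $E'$ bounded.*

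- *(i) If $k\le0$ and $W$ is a subrepresentation of $V^k|_{\pi_1P}$, then $a$ touches $K$ positively.*
- *(ii) If $l\ge0$ and $W$ is a quotient of $V^l|_{\pi_1P}$, then $a$ touches $K$ negatively.*

*Proof.* Let $\alpha\in a$. Suppose first that $\Psi(\operatorname{gr}\alpha)$ is transverse to $f^{-1}L$ and misses its double points. By (F3), the brane $(\operatorname{gr}\alpha,E')$ has monodromy $W$. Let $\mathbf G$ be its image under $\Psi$.

In case (i), Lemma 2.1 and Hamiltonian invariance give $HF^k(\mathbf G,f^*\mathbf L)\ne0$. So there is an intersection point $\Psi(\alpha(x))$ of degree $k$. Then $\alpha(x)\in K$, and (1) gives
$$\Theta[\alpha](x)=\textstyle\sum_j\phi_j-\pi k>0.$$
In case (ii), $HF^{-l}(f^*\mathbf L,\mathbf G)\ne0$. So there is an intersection point with
$$\Theta[\alpha](x)=-\textstyle\sum_j\phi_j-\pi l<0.$$

By Sard's theorem, an arbitrary $\alpha\in a$ is a $C^\infty$ limit of forms $\alpha+dv_i$ with the above transversality property. A subsequence of the corresponding points $x_i$ converges, and its limit is the required point. ∎

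At an admissible form $\alpha$, the linearisation of $v\mapsto\Theta[\alpha+dv]$ has the form
$$\mathcal Lv=A^{ij}\nabla_i\nabla_jv+Z^i\nabla_iv,\qquad(A^{ij})>0.\tag{5}$$
It has no term of order zero.

**Lemma 4.3.** *Let $\alpha\in a$ be admissible with $\Theta[\alpha]=0$.*

- *(i) No other form in $a$ has these two properties.*
- *(ii) If $a$ touches $K$ positively or negatively, then $\operatorname{gr}\alpha\subset K$.*

*Proof.* (i) Let $\alpha+dv$ be another such form. Averaging the linearisations along the segment between the two forms gives an equation $\mathcal Lv=0$ of type (5). By the strong maximum principle, $v$ is constant.

(ii) Suppose not. Then there is an open ball $O\subset P$ with $\alpha(x)\notin K$ for all $x\in\overline O$. Choose a function $u$ on $P$ with no critical points outside $O$. For example, move the critical points of a Morse function into $O$ by a diffeomorphism.

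Let $\mathcal L$ be the linearisation at $\alpha$, and put $v=e^{\lambda u}$. For large $\lambda$,
$$\mathcal Lv=e^{\lambda u}\big(\lambda^2A^{ij}\nabla_iu\nabla_ju+\lambda\mathcal Lu\big)>0\quad\text{on }P\setminus O.$$
For small $t\neq0$, the graph of $\alpha+t\,dv$ misses $K$ over $\overline O$. On the compact set $P\setminus O$, the function $\Theta[\alpha+t\,dv]$ is non-zero and has the sign of $t$. Taking $t<0$ contradicts positive touching, and taking $t>0$ contradicts negative touching. ∎

## 5. An existence theorem uniform over finite covers

Write $\|\cdot\|_j$ for the Hölder $C^{j,1/2}$ norm. Hölder quotients are taken over distances less than a fixed $r_0$, smaller than the injectivity radius of $Q$. These norms are therefore defined by the same local formula on every cover.

**Theorem 5.1.** *There are $\delta_2,C_2>0$ with the following property. Let $P\to Q$ be any finite cover, let $0<\delta\le\delta_2$, and let $K\subset D_\delta\subset T^*P$ be compact. If $a\in H^1(P;\mathbb R)$ touches $K$ positively, then there is an admissible $\alpha\in a$ with*
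$$\Theta[\alpha]=0,\qquad\|\alpha\|_2\le C_2\delta,\qquad\operatorname{gr}\alpha\subset K.$$

Fix a smooth function $\chi:\mathbb R\to[0,\infty)$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=t$ for $t\ge2$. In particular, $\chi(t)\ge t-2$.

**Lemma 5.2.** *For every $A>0$ there is a constant $C(A)>0$, independent of the finite cover $P$, with the following property. If a smooth closed $1$-form $\beta$ on $P$ satisfies*
$$\mathcal D\beta=\chi(|\beta|^2)+\varphi,\qquad\|\varphi\|_1\le A,$$
*then $\|\beta\|_2\le C(A)$.*

*Proof.* Put $w=|\beta|^2$. Since $\beta$ is closed, we have $\nabla_\beta\beta=\frac12dw$ and Bochner's formula
$$\tfrac12\Delta w=|\nabla\beta|^2+\langle\beta,d\operatorname{div}\beta\rangle+\operatorname{Ric}(\beta,\beta).$$
The equation reads $\operatorname{div}\beta=\chi(w)+\varphi-\langle\xi,\beta\rangle$.

At a maximum point of $w$ we have $dw=0$ and $\Delta w\le0$. At that point,
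$$\langle\beta,d\operatorname{div}\beta\rangle=\langle\beta,d\varphi\rangle-\langle\nabla_\beta\xi,\beta\rangle.$$
Hence $|\nabla\beta|^2\le A\sqrt w+C'w$ there, where $C'$ depends only on $(Q,g,\psi)$. At the same point,
$$w-2-A-|\xi|\sqrt w\ \le\ \operatorname{div}\beta\ \le\ \sqrt n\,|\nabla\beta|\ \le\ \sqrt{n\,(A\sqrt w+C'w)}.$$
This bounds $\max w$ in terms of $A$ and $(Q,g,\psi)$.

On a ball of radius $r_0$, write $\beta=du$ with $u$ vanishing at the centre. Then $u$ is bounded, and so is
$$\Delta u=\chi(|du|^2)+\varphi-\langle\xi,du\rangle.$$
Interior $L^p$ estimates bound $u$ in $C^{1,1/2}$ on a smaller ball. Two applications of the interior Schauder estimates then bound $u$ in $C^{3,1/2}$ on the ball of radius $r_0/2$ [GT, Chapters 6 and 9]. Each such ball projects isometrically onto a ball in $Q$, so the constants do not depend on $P$. ∎

**Lemma 5.3.** *Let $\mathcal L$ be an operator of type (5) on $P$ with smooth coefficients. Then $(v,c)\mapsto\mathcal Lv+c$ is an isomorphism*
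$$\big(C^{3,1/2}(P)/\mathbb R\big)\times\mathbb R\longrightarrow C^{1,1/2}(P).$$

*Proof.* The map is Fredholm of index zero, as one sees by deforming $\mathcal L$ linearly to the Laplacian. Suppose $\mathcal Lv+c=0$. Evaluating at a maximum and at a minimum of $v$ gives $c=0$. The strong maximum principle then shows that $v$ is constant. ∎

*Proof of Theorem 5.1.*

**Step 0: choice of constants.** Let $C_1,\delta_1$ be as in Lemma 3.2. Put $C_2=C(C_1+2)$, in the notation of Lemma 5.2. When $\delta\beta$ is admissible, define
$$N_\delta(\beta)=\delta^{-1}\Theta[\delta\beta]-\mathcal D\beta.$$
By (3) and Taylor's formula, $N_\delta(\beta)$ is $\delta$ times a quadratic expression in $(\beta,\nabla\beta)$. The coefficients of this expression are smooth functions of $(x,\delta\beta,\delta\nabla\beta)$, pulled back from $Q$. So we can choose $\delta_2\le\delta_1$, independent of $P$, such that for $\delta\le\delta_2$,
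$$\|\beta\|_2\le2C_2\quad\Longrightarrow\quad\delta\beta\text{ is admissible and }\|N_\delta(\beta)\|_1\le1.\tag{6}$$

For $s\in[0,1]$, consider the following equation for a closed form $\beta\in a/\delta$ and a constant $c\in\mathbb R$:
$$\mathcal D\beta+sN_\delta(\beta)=\chi(|\beta|^2)-c.\tag{$E_s$}$$
For $s=0$ the term $N_\delta$ is omitted, and $\beta$ may have any size. For $s>0$ we consider only solutions with $\|\beta\|_2\le2C_2$.

Fix $\beta_0\in a/\delta$ and write $\beta=\beta_0+dv$. The linearisation of $(E_s)$ in $(v,c)$ is of the kind in Lemma 5.3, with principal coefficients $(1-s)g^{ij}+s\,\partial\Theta/\partial M_{ij}$. Solutions of class $C^{2,1/2}$ are smooth by elliptic regularity.

**Step 1: $(E_0)$ has a solution.** We solve $\mathcal D\beta=\chi(|\beta|^2)-c$ with $\beta=t\beta_0+dv$, by continuity in $t\in[0,1]$. For $t=0$, take $\beta=0$ and $c=0$. The set of $t$ for which a solution exists is open, by Lemma 5.3 and the implicit function theorem.

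Evaluating the equation at a maximum and at a minimum of $v$ gives
$$|c|\le\max_P\big|\chi(t^2|\beta_0|^2)-t\,\mathcal D\beta_0\big|.$$
Lemma 5.2 then bounds $\|\beta\|_2$ independently of $t$. So the set is also closed, and it contains $t=1$. The bounds in this step may depend on $P$, $a$ and $\delta$. They are not used again.

**Step 2: every solution of $(E_s)$ satisfies $|c|\le C_1+1$ and $\|\beta\|_2\le C_2$.** By (6), $\|sN_\delta(\beta)\|_1\le1$.

Multiply $(E_s)$ by $\psi$ and integrate over $P$. Since $\int_P\psi\,\mathcal D\beta=0$ and $\chi\ge0$, we get $c\ge-1$.

Next apply the touching property to $\delta\beta\in a$. It gives a point $x$ with $|\beta(x)|\le1$ and $\Theta[\delta\beta](x)\ge0$. At this point $\chi(|\beta|^2)=0$, and Lemma 3.2 gives $\mathcal D\beta\ge-C_1$. So $(E_s)$ gives $c\le C_1+1$.

Thus $\varphi=-c-sN_\delta(\beta)$ satisfies $\|\varphi\|_1\le C_1+2$. By Lemma 5.2, $\|\beta\|_2\le C_2$.

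**Step 3: $(E_1)$ has a solution.** The set of $s$ for which $(E_s)$ has a solution contains $0$, by Step 1. It is closed, by Step 2 and the Arzelà–Ascoli theorem. It is open by Lemma 5.3 and the implicit function theorem. Here we use Step 2 again: a solution has $\|\beta\|_2\le C_2$, so the nearby solutions have $\|\beta\|_2\le2C_2$. Hence the set contains $1$.

**Step 4: the solution is special.** Let $(\beta,c)$ solve $(E_1)$, and put $\alpha=\delta\beta$. Then $\alpha\in a$ is admissible, $\|\alpha\|_2\le C_2\delta$, and
$$\Theta[\alpha]=\delta\big(\chi(|\beta|^2)-c\big).$$
At a touching point, $\chi(|\beta|^2)=0$ and $\Theta[\alpha]\ge0$. So $c\le0$. It follows that $0\le\Theta[\alpha]<\pi/2$ on all of $P$.

The form $(\Psi\circ\alpha)^*\operatorname{Im}\Omega$ equals $\sin\Theta[\alpha]$ times a positive volume form. Its integral is zero, because $\operatorname{Im}\Omega$ is closed and vanishes on $P$, and $\Psi\circ\alpha$ is homotopic to the zero section within $f^{-1}X$. Therefore $\Theta[\alpha]=0$.

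Finally, Lemma 4.3(ii) gives $\operatorname{gr}\alpha\subset K$. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $P$ be a closed connected $n$-manifold. Let $j:P\to X$ be an immersion whose image lies in a special Lagrangian $L$. Then $j=\iota\circ\sigma$ for a smooth covering map $\sigma:P\to\hat L$.*

*Proof.* Away from the double points, put $\sigma=\iota^{-1}\circ j$. Suppose $j(y)$ is a double point, with transverse branches $L'$ and $L''$. Each $y'\ne y$ near $y$ has a neighbourhood that maps into exactly one branch. So $dj(T_{y'}P)$ is tangent to that branch. By continuity of the tangent plane, it is the same branch for all $y'$ near $y$. Hence $\sigma$ extends smoothly over $y$.

The map $\sigma$ is a local diffeomorphism between closed connected manifolds, so it is a covering. ∎

We now choose $\delta_0$. Since $\Psi$ fixes $Q$ pointwise, there is $C_3>0$ with $\Psi^{-1}(D_r)\subset D_{C_3r}$ for small $r$. For the same reason, $\Psi$ acts on the $1$-jets of graphs near the zero jets by a smooth map that fixes the zero jets. So it sends a graph with $|\alpha|+|\nabla\alpha|\le r'$, for small $r'$, to a Lagrangian that is locally a graph with $|\eta|+|\nabla\eta|\le C_4r'$.

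Choose $\delta_0$ so small that Lemma 3.1 holds for $\delta=\delta_0$, that $C_3\delta_0\le\delta_2$, and that the two preceding statements hold for $r\le\delta_0$ and $r'\le C_2C_3\delta_0$. Put $C=C_2C_3C_4$. These constants depend only on $Q\subset X$ and the Calabi–Yau structure.

**(b) implies (c).** Put $r=\max_L|p|$. If $r=0$ there is nothing to prove, so assume $r>0$.

By Lemma 3.1, the monodromy $V$ lies in degree $0$. By hypothesis there are a finite cover $f:P\to Q$ and a non-zero subrepresentation $T^{-a}\otimes E'$ of $V|_{\pi_1P}$, with $E'$ bounded. By Proposition 4.2(i), the class $a$ touches $K=\Psi^{-1}(f^{-1}L)$ positively, and $K\subset D_{C_3r}$.

Theorem 5.1 gives an admissible $\alpha\in a$ with $\Theta[\alpha]=0$, $\|\alpha\|_2\le C_2C_3r$ and $\operatorname{gr}\alpha\subset K$. Thus
$$j=f\circ\Psi\circ\alpha:P\to X$$
is an immersion with image in $L$. By Lemma 6.1, it factors through a covering $P\to\hat L$, which is surjective. So every local sheet of $L$ is the image under $f\circ\Psi$ of a piece of $\operatorname{gr}\alpha$. This proves (c).

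**(c) implies (a).** By (c), $\mathrm{pr}\circ\iota$ is a local diffeomorphism of closed manifolds.

**(a) implies (b).** Take $\Lambda$ of characteristic $2$, so that no relative spin structure is needed. Give $L$ the trivial local system of rank one. Choose a finite regular cover $f:P\to Q$ that factors through $\hat L$. Then $f^{-1}L$ is a union of graphs of closed forms.

The curvature $\mathfrak m^0$ counts stable holomorphic discs of positive area with boundary on $L$ and at most one corner. Such a disc would lift to $T^*P$ with its boundary on a single graph, and so would have area zero. Hence there are no such discs, and $b=0$ is a bounding cochain.

The pull-back of this brane is a direct sum of graphs with rank-one local systems. By (F3) and (F4), the monodromy restricts to a sum of characters of $\pi_1P$. So it is elementary.

**The degree.** Let $P_0\to Q$ have maximal first Betti number. In the proof that (b) implies (c), we may replace $P$ by any finite cover of it. So assume that $P$ is a regular cover of $P_0$.

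The pull-back $H^1(P_0;\mathbb R)\to H^1(P;\mathbb R)$ is injective, and hence bijective by maximality. So $a$ is invariant under the deck group of $P\to P_0$. By Lemma 4.3(i), so is $\alpha$.

Therefore $j$ descends to an immersion $j_0:P_0\to X$. By Lemma 6.1, $j_0=\iota\circ\sigma$ for a covering $\sigma:P_0\to\hat L$. Scaling $\alpha$ to zero shows that $\mathrm{pr}\circ j_0$ is homotopic to the given map $P_0\to Q$. Hence
$$\deg(P_0\to Q)=\deg\sigma\cdot\deg L.\qquad∎$$

## 7. Proofs of Theorems B and C

**Lemma 7.1.** *Let $\rho:\Gamma\to\mathrm{GL}(W)$ be a finite-dimensional irreducible representation over $\Lambda$.*

- *(i) If all eigenvalues of all elements have absolute value $1$, then $W$ is bounded.*
- *(ii) If, for each $\gamma$, all eigenvalues of $\rho(\gamma)$ have the same absolute value, then $W$ is projectively bounded.*

*Proof.* (i) By Burnside's theorem, $\operatorname{End}W$ has a basis of elements $\rho(\gamma_i)$. Let $(e_i)$ be the dual basis for the trace pairing, which is non-degenerate in every characteristic. Then
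$$\rho(\gamma)=\textstyle\sum_i\operatorname{tr}\rho(\gamma\gamma_i)\,e_i.$$
Each trace has absolute value at most $1$, so $W$ is bounded.

(ii) Put $a(\gamma)=\log|\det\rho(\gamma)|/\dim W$, and apply (i) to $T^a\otimes W$. ∎

Theorem A now gives a necessary condition for branching, valid for every $Q$.

**Corollary 7.2.** *Let $L\subset U$ be a branched special Lagrangian that carries a brane $(L,E,b)$ over $\Lambda$. Then some finite-index subgroup $\Gamma\le\pi_1Q$ has a representation $W$ over $\Lambda$, of dimension at most $\deg L\cdot\operatorname{rk}E$, such that:*

1. *$W$ is irreducible under every finite-index subgroup of $\Gamma$;*
2. *some element of $\Gamma$ has two eigenvalues of different absolute values;*
3. *the image of $\Gamma$ contains a non-abelian free group.*

*Proof.* By Lemmas 2.1 and 3.1, the monodromy $V$ has dimension $\deg L\cdot\operatorname{rk}E>0$. Among the non-zero subspaces of $V$ invariant under some finite-index subgroup, choose $W$ of least dimension. Let $\Gamma$ be such a subgroup. Then (1) holds by minimality.

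By Theorem A, $W$ is not projectively bounded. So (2) follows from Lemma 7.1(ii). In particular, $\dim W\ge2$.

Suppose (3) fails. A finitely generated linear group with no non-abelian free subgroup is virtually solvable, in any characteristic [Ti, Corollary 1]. A solvable linear group over an algebraically closed field has a triangularisable subgroup of finite index, by the Lie–Kolchin–Mal'cev theorem [Weh, Chapter 3]. So some finite-index subgroup of $\Gamma$ preserves a line in $W$. This contradicts (1). ∎

We use two observations about rigid groups. First, a finite-index subgroup of a rigid group is rigid, because each of its representations embeds in the restriction of the induced representation. Second, in a representation of a rigid group over $\Lambda$, all eigenvalues have absolute value $1$. This holds because the absolute value is trivial on the prime field, and hence on its algebraic closure.

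*Proof of Theorem B.* Suppose $L\subset U$ is unobstructed and branched. Take $\Gamma$ and $W$ from Corollary 7.2.

In case (i), the free subgroup given by (3) lifts to a free subgroup of $\Gamma$. This is a contradiction.

In case (ii), let $N$ be a solvable normal subgroup of $\pi_1Q$ with rigid quotient. Pass to a finite-index subgroup of $\Gamma$ so that the Zariski closure $H\subset\mathrm{GL}(W)$ of its image is connected. Property (1) persists, and so does (2), by taking a power of the element. Since $H$ acts irreducibly, it is reductive and its centre consists of scalars.

Let $S$ be the Zariski closure of the image of $N\cap\Gamma$. It is a solvable normal subgroup of $H$. So its identity component $S^\circ$ is central in $H$, and consists of scalars.

The connected group $H$ acts trivially on the finite group $S/S^\circ$. Hence, for $s\in S$, the commutators $hsh^{-1}s^{-1}$ with $h\in H$ are scalars of determinant $1$. There are finitely many such scalars, so these commutators are trivial by connectedness. Thus $S$ consists of scalars.

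It follows that $\operatorname{End}W$ is a representation of $\Gamma/(N\cap\Gamma)$. This group has finite index in $\pi_1Q/N$, so it is rigid. The eigenvalues of an element on $\operatorname{End}W$ are the ratios of its eigenvalues on $W$. These ratios therefore have absolute value $1$, contradicting (2).

Finally, suppose $\pi_1Q$ is nilpotent. Then (i) holds. All finite-index subgroups of $\pi_1Q$ have the same rational Mal'cev completion, and hence the same first Betti number. Taking $P_0=Q$ in Theorem A gives $\deg L=1$. So $L$ is a graph over $Q$. ∎

*Proof of Theorem C.* Let $\mathbf L$ be a brane on a special Lagrangian $L\subset X$. Let $V^*$ and $k\le l$ be as in Lemma 2.1.

If $k\le0$, choose an irreducible subrepresentation $W$ of $V^k$. If $k>0$, then $l>0$, and we choose an irreducible quotient $W$ of $V^l$. In both cases $W$ is bounded, by rigidity and Lemma 7.1(i).

Apply Proposition 4.2 with $P=Q$ and $a=0$. The zero class touches $\Psi^{-1}(L)$ positively or negatively. Lemma 4.3(ii), with $\alpha=0$, gives $Q\subset\Psi^{-1}(L)$. Since $\Psi$ fixes $Q$, we have $Q\subset L$.

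By Lemma 6.1, the inclusion of $Q$ equals $\iota\circ\sigma$ for a covering $\sigma:Q\to\hat L$. This covering is injective, so it is a diffeomorphism. Hence $L=Q$. ∎

**Examples of rigid groups.** A finitely generated group is rigid if all its linear images are finite.

Now let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group with finite centre, no compact factors and real rank at least two. Margulis proved that every finite-dimensional representation of $\Gamma$ in positive characteristic has finite image. He also proved that $H^1(\Gamma,W)=0$ for every finite-dimensional complex representation $W$ [Ma, §IX.6].

By Weil's criterion [We], all conjugation orbits in $\operatorname{Hom}(\Gamma,\mathrm{GL}_m(\mathbb C))$ are then open, so there are finitely many. Every eigenvalue therefore has a finite orbit under $\operatorname{Aut}\mathbb C$, and so is algebraic. Any representation in characteristic zero is defined over a finitely generated field, which embeds in $\mathbb C$. Hence $\Gamma$ is rigid.

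**Remark.** Bridson and Kochloukova [BK] proved that the finite-index subgroups of a finitely presented nilpotent-by-abelian-by-finite group have bounded first Betti numbers. This class includes all virtually polycyclic groups. For such $\pi_1Q$, Theorems A and B show that the unobstructed special Lagrangians in $U$ have bounded degree. The degree bound assumed in [AI] is thus a conclusion in these cases. The unbranchedness in Theorem B does not require any bound on Betti numbers.

## References

[AI] M. Abouzaid and Y. Imagi, *Nearby special Lagrangians*, arXiv:2112.10385.

[AJ] M. Akaho and D. Joyce, *Immersed Lagrangian Floer theory*, J. Differential Geom. 86 (2010).

[BK] M. R. Bridson and D. H. Kochloukova, *The virtual first Betti number of soluble groups*, Pacific J. Math. 274 (2015).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/International Press, 2009.

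[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[He] S. He, *The branched deformations of the special Lagrangian submanifolds*, arXiv:2202.12282.

[Im] Y. Imagi, *Generalized Thomas–Yau uniqueness theorems*, arXiv:2012.14647.

[KY] M. Kalck and D. Yang, *Relative singularity categories I: Auslander resolutions*, Adv. Math. 301 (2016).

[LL] J.-M. Lasry and P.-L. Lions, *Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints*, Math. Ann. 283 (1989).

[Ma] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[Mc] R. C. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998).

[Ti] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).

[TW] C.-J. Tsai and M.-T. Wang, *A strong stability condition on minimal submanifolds and its implications*, J. Reine Angew. Math. 764 (2020).

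[TY] R. P. Thomas and S.-T. Yau, *Special Lagrangians, stable bundles and mean curvature flow*, Comm. Anal. Geom. 10 (2002).

[We] A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964).

[Weh] B. A. F. Wehrfritz, *Infinite Linear Groups*, Springer, 1973.

[Yu] Y. Yuan, *A Bernstein problem for special Lagrangian equations*, Invent. Math. 150 (2002).
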